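\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\title{Dyson's Ranks and Kronecker's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(a,M;n)$ count those of the $p(n)$ partitions of $n$ whose rank is $a$ modulo $M$. Hickerson and Mortenson wrote the series
\[
D(a,M):=\sum_{n=0}^{\infty}\Big(N(a,M;n)-\frac{p(n)}{M}\Big)q^n
\]
as an explicit mock modular part plus a theta function. We give a short proof of their theorem by rearranging one double series. The difference between $D(a,M)$ and its mock modular part belongs to a sequence of combinations of Lambert series. The triple product identity shows that the sequence is constant, and Kronecker's identity evaluates a weighted mean of it. This gives the theta function explicitly for every $a$ and $M$.
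\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Definitions}

Throughout, $0<|q|<1$, all complex parameters are nonzero, and a sum with no stated range is over $\Z$. With $(x;q)_n:=\prod_{0\le i<n}(1-q^ix)$, Jacobi's triple product identity reads
\begin{equation}\label{eq:j}
j(x;q):=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty=\sum_n(-1)^nq^{\binom n2}x^n.
\end{equation}
We put $J_n:=j(q^n;q^{3n})=(q^n;q^n)_\infty$. The universal mock theta function and the Appell--Lerch sum are
\begin{align*}
g(x,q)&:=x^{-1}\Big(-1+\sum_{n\ge0}\frac{q^{n^2}}{(x;q)_{n+1}(q/x;q)_n}\Big)&&(x\notin q^{\Z}),\\
m(x,q,z)&:=\frac1{j(z;q)}\sum_n\frac{(-1)^nq^{\binom n2}z^n}{1-q^{n-1}xz}&&(z,xz\notin q^{\Z}).
\end{align*}
A \emph{monomial} is a constant times integral powers of $q$ and of any parameters $z$ that are present. A \emph{theta quotient} is a monomial times a quotient of products of factors $j(y;q^n)$, each $y$ being a monomial. As in \cite{HM2}, a finite sum of theta quotients is called a \emph{theta function}. We shall often meet the theta quotient
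\[
\kappa(x,v;q):=\frac{(q;q)_\infty^3\,j(xv;q)}{j(x;q)\,j(v;q)}.
\]

\section{Introduction}

Dyson \cite{D} proposed the rank of a partition, its largest part less its number of parts, as an explanation of Ramanujan's congruences modulo $5$ and $7$. In confirming this, Atkin and Swinnerton-Dyer \cite{ASD} found that the generating functions for these two moduli consist of theta functions and a few Lambert series. Hickerson and Mortenson \cite{HM2} obtained a formula of this kind for every modulus. Here we derive their formula directly from the rank generating function, the triple product identity, and an identity of Kronecker.

\subsection{Dyson's ranks}
Write $N(r,n)$ for the number of partitions of $n$ with rank $r$, the empty partition having rank $0$. Let $N(a,M;n)$ be the sum of $N(r,n)$ over $r\equiv a\pmod M$. For $0\le a<M$, the object of study is
\[
D(a,M):=\sum_{n\ge0}\Big(N(a,M;n)-\frac{p(n)}M\Big)q^n.
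\]
Bringmann and Ono \cite{BO} proved that $q^{-1/24}D(a,M)$ is mock modular; see also their work with Rhoades \cite{BOR}. The Main Theorem of \cite{HM2} makes this explicit. It states that $D(a,M)=d(a,M,q)+T_{a,M}(q)$, where $T_{a,M}$ is a theta function and $d(a,M,q)$ is read from a list of twelve expressions in $g$ and $m$.

\subsection{The Main Theorem: a special case}
We shall write all twelve expressions as differences $\mu_a-\mu_{a-1}$, with subscripts modulo $M$. For $M=5$ we have
\[
\mu_0=-\mu_4=-q^5g(q^5,q^{25}),\qquad \mu_1=-\mu_3=-q^8g(q^{10},q^{25}),\qquad \mu_2=0,
\]
and the theorem says, for instance, that
\[
D(1,5)-q^5g(q^5,q^{25})+q^8g(q^{10},q^{25})
\]
is a theta function.

\subsection{Earlier work}
The proof in \cite{HM2} expands $g$ in Appell--Lerch sums by means of \cite[Theorem 2.2]{H} and \cite{HM1}. It then evaluates four sums over roots of unity with \cite[Theorem 3.9]{HM1}. When $3\nmid M$, it transforms the four results and pairs them off to recover $g$. The parameters must be chosen case by case, and two cases are written out. We know of no other proof of the formula for general $M$. The same method has been applied to overpartitions \cite{LO,AOS}. Garvan has treated prime moduli greater than $3$ with harmonic Maass forms \cite{Ga2}, and the modulus $5$ with Hecke--Rogers series \cite{Ga3}.

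Several earlier ideas lie behind our argument. Shifting the numerator of a Lambert series, and splitting its index modulo $M$, both go back to \cite{ASD}. The closest idea is the heuristic of \cite[Section 3]{HM1}, which regards an Appell--Lerch sum, modulo theta functions, as a divergent partial theta series. That series can be summed by the $q$-Borel--Laplace method \cite{ST,GW}. Our way of comparing two such sums was suggested by Zwegers' expansion of meromorphic Jacobi forms \cite[Chapter 3]{Zw}, and by the existence of different discrete measures with the Stieltjes--Wigert moments, for which see \cite{CK}. Related manipulations of double series appear in \cite{Mo} and in a theorem of Bradley-Thrush quoted in \cite[Section 2]{Ga3}. We assume none of these results.

\subsection{Results}
Multiply each summand $\omega/(1-y)$ of a Lambert series by $y^i$. This gives a sequence indexed by $i\in\Z$, whose first differences are free of the denominators $1-y$. We make such sequences from $D(a,M)$ and from $d(a,M,q)$, and find that they have the same first differences. So $D(a,M)-d(a,M,q)$ is a term of a constant sequence, and it equals any weighted mean of that sequence. With the terms of a suitable theta series as weights, the mean of each Lambert series is a theta function.

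The proof needs no relation between $g$ and $m$, no formula for changing $z$ in $m(x,q,z)$, and no root-of-unity theorem for $m$. Their place is taken by Lemma \ref{lem:mean}, which is a shift of indices.

Section \ref{sec:tools} contains the classical identities and the lemma. The Main Theorem is stated in Section \ref{sec:theorem}, illustrated in Section \ref{sec:examples}, and proved in Section \ref{sec:proof}. Section \ref{sec:cases} writes it out as the twelve cases of \cite{HM2}. Section \ref{sec:modular} verifies the supplementary assertion of \cite{HM2} that $q^{-1/24}T_{a,M}$ is modular.

\section{The Role of Kronecker's Identity}\label{sec:tools}

Besides \eqref{eq:j}, the proof of the Main Theorem quotes only the following two classical facts.

\begin{proposition}[{\cite[(7.2), (7.10)]{Ga1}}]\label{prop:rank}
For $x\notin q^{\Z}$,
\[
1+xg(x,q)=\frac1{J_1}\sum_n\frac{(-1)^nq^{n(3n+1)/2}}{1-q^nx}.
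\]
If also $|x|=1$, then $\sum_{n\ge0}\sum_rN(r,n)x^rq^n=(1-x)\big(1+xg(x,q)\big)$.
\end{proposition}

\begin{proposition}[Kronecker's identity]
For $x\notin q^{\Z}$ and $|q|<|v|<1$ we have, with absolute convergence,
\begin{equation}\label{eq:kronecker}
\sum_s\frac{v^s}{1-q^sx}=\kappa(x,v;q).
\end{equation}
\end{proposition}

Identity \eqref{eq:kronecker} is the case $b=aq$ of Ramanujan's ${}_1\psi_1$ sum \cite[(5.2.1)]{GR}. We use it in the following way.

\begin{lemma}\label{lem:mean}
Let $K,L$ be positive integers, and let $y_n=q^ny_0$ with $y_0\notin q^{\Z}$. Suppose that $|q|^L<|v|<1$ and that
\[
\omega_{n+L}=-vw\,y_n^K\,\omega_n\qquad(n\in\Z).
\]
Then
\[
\sum_\ell(-1)^\ell q^{KL\binom\ell2}w^\ell\sum_n\frac{\omega_n\,y_n^{K\ell}}{1-y_n}
=\sum_{r=0}^{L-1}\omega_r\,j(wy_r^K;q^{KL})\,\kappa(y_r,v;q^L).
\]
\end{lemma}

\begin{proof}
Put $f(n,\ell):=(-1)^\ell q^{KL\binom\ell2}w^\ell\omega_ny_n^{K\ell}$. Since $\binom{\ell-1}2+(\ell-1)=\binom\ell2$, the hypothesis gives $f(n+L,\ell-1)=vf(n,\ell)$. Every pair of integers is uniquely of the form $(r+Ls,\ell-s)$ with $0\le r<L$. Hence
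\[
\sum_{n,\ell}\frac{f(n,\ell)}{1-y_n}=\sum_{r=0}^{L-1}\Big(\sum_\ell f(r,\ell)\Big)\Big(\sum_s\frac{v^s}{1-q^{Ls}y_r}\Big).
\]
Both factors converge absolutely, which justifies the rearrangement. They are evaluated by \eqref{eq:j} and \eqref{eq:kronecker}.
\end{proof}

The lemma will be applied to the shifted series
\[
G_i(x,q):=\frac1{J_1}\sum_n\frac{(-1)^nq^{n(3n+1)/2}(q^nx)^i}{1-q^nx}
\]
and
\[
m_i(x,q,z):=\frac1{j(z;q)}\sum_n\frac{(-1)^nq^{\binom n2}z^n(q^{n-1}xz)^i}{1-q^{n-1}xz},
\]
where $i\in\Z$. Using the Legendre symbol, define
\[
c_i=c_i(q):=(-1)^i\leg{1-i}{3}q^{-i(i+1)/6}.
\]
The exponent is an integer unless $i\equiv1\pmod 3$, and then $c_i=0$. A shift of the index in \eqref{eq:j} gives $j(q^iz;q)=(-z)^{-i}q^{-\binom i2}j(z;q)$. It follows that $j(q^{i+2};q^3)/J_1=c_i$: both sides are $1,1,0$ at $i=-1,0,1$, and both are multiplied by $-q^{-i-2}$ when $i$ increases by $3$. The denominators cancel in the difference of consecutive shifted series, so \eqref{eq:j} yields
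\begin{align}
G_i(x,q)-G_{i+1}(x,q)&=c_i(q)\,x^i,\label{eq:G-diff}\\
m_i(x,q,z)-m_{i+1}(x,q,z)&=(-x)^iq^{-\binom{i+1}2}.\label{eq:m-diff}
\end{align}
Clearly $m_0=m$. By Proposition \ref{prop:rank} and \eqref{eq:G-diff},
\begin{equation}\label{eq:G-g}
G_0(x,q)=1+xg(x,q),\qquad G_1(x,q)=G_2(x,q)=xg(x,q).
\end{equation}
Finally, replacing $n$ by $-n$ in $G_0$, by $-1-n$ in $G_1$, and by $2-n$ in $m$ gives, respectively,
\begin{equation}\label{eq:sym}
G_0(x^{-1},q)=-xG_0(x,q),\quad g(q/x,q)=g(x,q),\quad m(x^{-1},q,z^{-1})=x\,m(x,q,z).
\end{equation}
The second of these uses \eqref{eq:G-g}, and the third uses $j(z^{-1};q)=-z^{-1}j(z;q)$.

\section{The Main Theorem}\label{sec:theorem}

Fix $M\ge1$ and put
\[
Q:=q^{M^2},\qquad P:=q^{M^2/3}\ \ (\text{if }3\mid M),\qquad x_k:=(-1)^{M+1}q^{M(M-2k-1)/6}.
\]
For $0\le b<M$, define $\mu_b$ as follows.
\begin{itemize}
\item[(i)] If $3\mid M$, then $\mu_b:=c_b\,m(x_b,P,z_b)$, where $z_b$ is any number for which this is defined.
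\item[(ii)] If $3\nmid M$ and $M\ne2b+1$, write $b=k+tM$ with $t\in\{0,1,2\}$ and $k+M\equiv1\pmod3$. This determines $k$ and $t$. Then
\[
\mu_b:=\begin{cases}c_k\big(1+x_kg(x_k,Q)\big)&\text{if }t=0,\\ c_k\,x_kg(x_k,Q)&\text{if }t=1,2.\end{cases}
\]
\item[(iii)] If $3\nmid M$ and $M=2b+1$, then $\mu_b:=0$.
\end{itemize}
Each $x_k$ used here has an integral exponent. In (ii) the function $g$ is defined, because $x_k\in Q^{\Z}$ would force $M\mid 2b+1$, that is, $M=2b+1$.

\begin{theorem}[Hickerson and Mortenson \cite{HM2}]\label{thm:main}
Let $0\le a<M$, and let $a'$ be the least nonnegative residue of $a-1$ modulo $M$. Then
\[
D(a,M)=\mu_a-\mu_{a'}+T_{a,M}(q),
\]
where $T_{a,M}(q)$ is a theta function, depending also on $z_a$ and $z_{a'}$ if $3\mid M$. It is zero for $M=1$, and it is given by \eqref{eq:T}--\eqref{eq:mean-m} for $M\ge2$.
\end{theorem}

The difference $\mu_a-\mu_{a'}$ is exactly the function $d(a,M,q)$ of \cite{HM2}, for suitable $z_a$ and $z_{a'}$; see Section \ref{sec:cases}.

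\section{Examples of Formulas for $D(a,M)$}\label{sec:examples}

These examples are illustrations and are not used in the proof.

\subsection{Case $M=2$}
Here $\mu_0=-\mu_1=qg(-q,q^4)$, and the formulas of Section \ref{sec:proof} give
\begin{align*}
T_{0,2}&=\frac{\kappa(-1,q;q^2)}{J_1}-q^2\,\frac{j(-1;q^{12})\,\kappa(-q,q;q^2)}{J_1\,j(-q^6;q^{12})}
-2q\,\frac{j(q^3;q^{12})\,\kappa(-q,q^3;q^4)}{J_4\,j(-q^6;q^{12})}\\
&=\tfrac12\big(1-3q+2q^2-q^3+5q^4-5q^5+\cdots\big).
\end{align*}
Adding $2qg(-q,q^4)$ gives $\frac12(1+q-2q^2+3q^3-3q^4+3q^5+\cdots)$. This agrees with $D(0,2)=\frac12f(q)$, where $f$ is Ramanujan's third order mock theta function.

\subsection{Case $M=3$}
With every $z_b=-1$ we have $\mu_0=-\mu_2=m(q,q^3,-1)$ and $\mu_1=0$. Our formula gives $T_{0,3}=-\frac13(1-5q+8q^2-3q^3+\cdots)$, in agreement with the product $-\frac13j(q;q^2)^2/j(-q;q^3)$ found in \cite{HM2}.

\subsection{Case $M=7$}
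Here $\mu_{6-b}=-\mu_b$, and
\[
\mu_0=1+q^7g(q^7,q^{49}),\quad \mu_1=q^{16}g(q^{21},q^{49}),\quad \mu_2=q^{13}g(q^{14},q^{49}),\quad \mu_3=0.
\]

\section{Proof of the Main Theorem}\label{sec:proof}

For $M=1$ everything vanishes, so let $M\ge2$. Put $T_{a,M}:=D(a,M)-\mu_a+\mu_{a'}$.

\subsection{A constant sequence}
Let $\zeta$ run over the $M$-th roots of unity. For $i\in\Z$ put
\[
E(i):=\frac1M\sum_{\zeta\ne1}\zeta^{-a}(1-\zeta)\,G_{iM}(\zeta,q).
\]
Proposition \ref{prop:rank} and orthogonality give $E(0)=D(a,M)$; the omitted root $\zeta=1$ accounts for $p(n)/M$. By \eqref{eq:G-diff},
\begin{equation}\label{eq:E-diff}
E(i)-E(i+1)=\frac1M\sum_{\zeta^M=1}(\zeta^{-a}-\zeta^{-a'})\sum_{b=0}^{M-1}c_{b+iM}\,\zeta^b=c_{a+iM}-c_{a'+iM}.
\end{equation}
We now extend each $\mu_b$ to a sequence with
\begin{equation}\label{eq:mu-diff}
\mu_b(0)=\mu_b,\qquad \mu_b(i)-\mu_b(i+1)=c_{b+iM}.
\end{equation}
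The identity $(k+iM)(k+iM+1)=k(k+1)-iM(M-2k-1)+M^2i(i+1)$ shows that
\begin{equation}\label{eq:c-split}
c_{k+iM}=\begin{cases}
c_k\,(-x_k)^iP^{-\binom{i+1}2}&\text{if }3\mid M,\\
c_k\,c_i(Q)\,x_k^i&\text{if }3\nmid M\text{ and }k+M\equiv1\pmod3.
\end{cases}
\end{equation}
For the Legendre symbols in the second line, note that $1-k-iM\equiv(1-k)(1-i)\pmod3$. Comparing \eqref{eq:c-split} with \eqref{eq:G-diff}--\eqref{eq:G-g}, we see that \eqref{eq:mu-diff} holds for
\[
\mu_b(i):=c_b\,m_i(x_b,P,z_b)\ \text{ in case (i)},\qquad
\mu_b(i):=c_k\,G_{t+i}(x_k,Q)\ \text{ in case (ii)}.
\]
In case (iii) the same recipe gives $k=b$, $t=0$ and $x_k=1$, which is a pole of $G_i$. We use a primitive cube root of unity $\rho$ instead, and put
\[
\mu_b(i):=-c_b\big(\rho^{-1}G_i(\rho,Q)+\rho\,G_i(\rho^{-1},Q)\big)\ \text{ in case (iii)}.
\]
Then $\mu_b(0)=0$ by \eqref{eq:sym}. Since $c_i(Q)=0$ for $i\equiv1\pmod3$, we also have
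\[
\mu_b(i)-\mu_b(i+1)=-c_b\,c_i(Q)(\rho^{i-1}+\rho^{1-i})=c_b\,c_i(Q)=c_{b+iM}.
\]
Thus \eqref{eq:mu-diff} always holds. Together with \eqref{eq:E-diff}, it gives
\begin{equation}\label{eq:constant}
T_{a,M}=E(i)-\mu_a(i)+\mu_{a'}(i)\qquad\text{for every }i\in\Z.
\end{equation}

\subsection{Its mean}
Let $w:=(-1)^{M+1}q^{M(3M+1)/2-1}$. Since $|Q|^3<|w|<1$, we have $j(w;Q^3)\ne0$. For a sequence $F$ and a number $y$, put
\[
\langle F(i)\rangle:=\frac1{j(w;Q^3)}\sum_\ell(-1)^\ell Q^{3\binom\ell2}w^\ell F(3\ell),\qquad
\Theta(y):=\frac{j(wy^3;Q^3)}{j(w;Q^3)}.
\]
The weights sum to $1$ by \eqref{eq:j}. So \eqref{eq:constant} gives
\begin{equation}\label{eq:T}
T_{a,M}=\frac1M\sum_{\zeta\ne1}\zeta^{-a}(1-\zeta)\langle G_{iM}(\zeta,q)\rangle-\langle\mu_a(i)\rangle+\langle\mu_{a'}(i)\rangle,
\end{equation}
provided that the means on the right converge. Apart from monomial factors, three kinds of sequence occur:
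\[
G_{iM}(\zeta,q),\qquad G_{t+i}(x,Q)\ \text{ with }x^3=x_k^3,\qquad m_i(x_b,P,z).
\]
We apply Lemma \ref{lem:mean} to them with the following data, the base taking the place of $q$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
\text{base}&y_n&\omega_n&K&L&-\omega_{n+L}/(y_n^K\omega_n)\\ \hline
q&q^n\zeta&(-1)^nq^{n(3n+1)/2}/J_1&3M&M&(-1)^{M+1}q^{M(3M+1)/2}\\
Q&Q^nx&(-1)^nQ^{n(3n+1)/2}y_n^t/J_{M^2}&3&1&Q^{2+t}x_k^{-3}\\
P&P^{n-1}x_bz&(-1)^nP^{\binom n2}z^n/j(z;P)&3&3&Q^2x_b^{-3}
\end{array}
\]
In each row the base raised to the power $KL$ is $Q^3$. The last column equals $vw$, with $v=q$ in the first row and $v=q^{bM+1}$ in the other two. The condition on $|v|$ holds because $1<M$ and $0<bM+1<M^2$. Therefore the means converge, and
\begin{align}
\langle G_{iM}(\zeta,q)\rangle&=\frac1{J_1}\sum_{r=0}^{M-1}(-1)^rq^{r(3r+1)/2}\,\Theta(q^{Mr})\,\kappa(q^r\zeta,q;q^M),\label{eq:mean-rank}\\
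\langle G_{t+i}(x,Q)\rangle&=\frac{x^t}{J_{M^2}}\,\Theta(x)\,\kappa(x,q^{bM+1};Q),\label{eq:mean-g}\\
\langle m_i(x_b,P,z)\rangle&=\sum_{r=0}^2\frac{(-1)^rP^{\binom r2}z^r}{j(z;P)}\,\Theta(P^{r-1}x_bz)\,\kappa(P^{r-1}x_bz,q^{bM+1};Q).\label{eq:mean-m}
\end{align}
Every term on the right is a theta quotient with nonzero denominator. Hence $T_{a,M}$ is a theta function. \qed

\begin{remark}
The formula can be shortened. For $0\le b<M$ and $0<r<M$, apply $\frac1M\sum_{\zeta^M=1}\zeta^{-b}/(1-\zeta y)=y^b/(1-y^M)$ termwise in \eqref{eq:kronecker}. This gives
\[
\frac1M\sum_{\zeta^M=1}\zeta^{-b}\kappa(q^r\zeta,q;q^M)=q^{br}\kappa(q^{Mr},q^{bM+1};Q).
\]
So $T_{a,M}$ is a sum of at most $3M+3$ theta quotients. We do not reduce it further to the special dissections for $M=5$ and $M=7$ in \cite{ASD,HM2}.
\end{remark}

\section{On the Twelve Cases}\label{sec:cases}

We now write out $\mu_a-\mu_{a'}$ for comparison with \cite{HM2}. Only substitution and \eqref{eq:sym} are involved. In this section congruences are modulo $3$, and a sixth root of $q$ is fixed. Put
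\begin{gather*}
g[h]:=g\big((-1)^{M+1}q^{Mh/6},Q\big),\qquad \gamma[h]:=(-1)^{M+1}q^{Mh/6}g[h],\\
A:=(-1)^aq^{-a(a+1)/6},\qquad B:=(-1)^aq^{-a(a-1)/6}.
\end{gather*}
By \eqref{eq:sym}, $g[h]=g[6M-h]$. In case (ii) we have $c_k=\leg M3(-1)^kq^{-k(k+1)/6}$, and the values $t=0,1,2$ give, in that order,
\begin{equation}\label{eq:mu-explicit}
\mu_b=\leg M3(-1)^bq^{-b(b+1)/6}\cdot
\begin{cases}
1+\gamma[M-2b-1]&\text{if }b\equiv1-M,\\
-q^{M^2/3}g[3M-2b-1]&\text{if }b\equiv1,\\
\gamma[M+2b+1]&\text{if }b\equiv1+M.
\end{cases}
\end{equation}
Case (iii) can arise only when $b\equiv1-M$.

If $3\mid M$, take $z_a=z_{a'}=z$ for $a\ne0$, and take $z_0=z$, $z_{M-1}=z^{-1}$ for $a=0$. Terms with $c_b=0$ are omitted. We claim that $\mu_{M-1}=-\mu_0$ when $a=0$ and $M>1$. For $M\equiv0,1$ this follows from \eqref{eq:sym}, because $x_{M-1}=x_0^{-1}$ and $c_{M-1}=\leg{2-M}3x_0^{-1}$. For $M\equiv2$, formula \eqref{eq:mu-explicit} gives $\mu_{M-1}=\gamma[M+1]=-\mu_0$.

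Thus $\mu_a-\mu_{a'}$ is $2\mu_0$ if $a=0$ and $\mu_a-\mu_{a-1}$ otherwise, with the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
M&a&\mu_a-\mu_{a'}\\ \hline
M\equiv0&a=0&2m(x_0,P,z)\\
&a\equiv0,\ a\ne0&A\,m(x_a,P,z)-B\,m(x_{a-1},P,z)\\
&a\equiv1&B\,m(x_{a-1},P,z)\\ \hline
M\equiv1&a=0,\ M=1&0\\
&a=0,\ M\ne1&2+2\gamma[M-1]\\
&a\equiv0,\ a\ne0,\ M\ne2a+1&A+A\gamma[M-2a-1]+B\gamma[M+2a-1]\\
&a\equiv0,\ a\ne0,\ M=2a+1&B\gamma[4a]=(-1)^aq^{a(7a+5)/6}g(q^{2aM/3},Q)\\
&a\equiv2&A\gamma[M+2a+1]-Bq^{M^2/3}g[3M+2a-1]\\ \hline
M\equiv2&a=0&-2\gamma[M+1]\\
&a\equiv0,\ a\ne0,\ M\ne2a-1&-B-B\gamma[M-2a+1]-A\gamma[M+2a+1]\\
&a\equiv0,\ M=2a-1&-A\gamma[4a]=(-1)^{a+1}q^{a(7a-5)/6}g(q^{2aM/3},Q)\\
&a\equiv1&-B\gamma[M+2a-1]+Aq^{M^2/3}g[3M-2a-1]
\end{array}
\]
This is, line for line, the definition of $d(a,M,q)$ in \cite{HM2}. Theorem \ref{thm:main} also covers the remaining values of $a$, which are left there to the symmetry $D(a,M)=D(M-a,M)$.

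\section{On the Modularity of the Theta Part}\label{sec:modular}

Let $q=\exp(2\pi\sqrt{-1}\,\tau)$ with $\tau$ in the upper half-plane. The following is stated in \cite{HM2} after the Main Theorem, and it can be read off from our formula.

\begin{proposition}
The function $q^{-1/24}T_{a,M}(q)$ is a weakly holomorphic modular form of weight $1/2$ on a congruence subgroup. If $3\mid M$, we assume here that each $z_b$ is a root of unity times a rational power of $q$.
\end{proposition}

\begin{proof}
The letter $\xi$ stands for any root of unity. For rational $\alpha$, the function $q^{\lambda}j(\xi q^\alpha;q^n)$ with $\lambda=(n-2\alpha)^2/(8n)$ is a constant multiple of a theta constant with rational characteristics, evaluated at $n\tau$. Classically, it is a modular form of weight $1/2$ on a congruence subgroup. By \eqref{eq:j}, it has no zeros in the upper half-plane unless it vanishes identically. Following \cite{HM2}, we attach this exponent $\lambda$ to each factor $j$, set $\lambda(q^\alpha)=-\alpha$, and add over products.

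Each term of \eqref{eq:T}, expanded by \eqref{eq:mean-rank}--\eqref{eq:mean-m}, has one more factor $j$ in its numerator than in its denominator. So it suffices to check that each nonzero term has $\lambda=-1/24$. From the definitions,
\[
\lambda(J_n)=\frac n{24},\qquad \lambda\big(\kappa(\xi q^\alpha,q^\beta;q^n)\big)=\frac{\alpha\beta}n,\qquad
\lambda\big(\Theta(\xi q^{Mu})\big)=\frac{u(3u+1)}2-\frac uM.
\]
This gives $\lambda=-1/24$ for the terms of \eqref{eq:mean-rank}. For $y=\xi q^{Mu}$ and $b=k+tM$, it also gives
\[
\lambda\big(c_k\,y^t\,\Theta(y)\,\kappa(y,q^{bM+1};Q)\big)=\frac{(6u+2k+1)^2-1}{24}.
\]
In \eqref{eq:mean-g} we have $6u+2k+1=M$, and the remaining factor $1/J_{M^2}$ has $\lambda=-M^2/24$. In \eqref{eq:mean-m} take $k=b$, $t=0$ and $z=\xi P^\sigma$. Then $6u+2k+1=M(2r+2\sigma-1)$, and the remaining factor $P^{\binom r2}z^r/j(z;P)$ has $\lambda=-M^2(2r+2\sigma-1)^2/24$. In both cases the total is $-1/24$.
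\end{proof}

\end{document}
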